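\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}

\begin{document}
\title{A Short Proof of the Approximation Threshold for the
Squared Metric Facility Location Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given for the theorem of Fernandes, Meira, Miyazawa, and
Pedrosa on the Squared Metric Facility Location Problem (SMFLP): the
LP-rounding algorithm of Chudak and Shmoys attains the factor
$\alpha\approx 2.04011$ defined by $\alpha=1+8e^{-\alpha}$, and no smaller
factor is attainable unless $\mathrm{P}=\mathrm{NP}$. We cut the connection
cost of a city at the radius of its close facilities. The part below the
radius is bounded by convexity, and the part above it by linearity of
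expectation and independence. The analysis is self-contained and uses no
conditional expectations. The lower bound is derived in full from the hardness
of Set Cover.
\end{abstract}

\section{Introduction}

An instance $(C,F,c,f)$ of the \textsc{Facility Location Problem} has a finite
set $C$ of \emph{cities}, a finite set $F$ of \emph{facilities}, connection
costs $c_{ij}\ge0$, and opening costs $f_i\ge0$. One must open a nonempty set
$F'\subseteq F$ so as to minimize
$\sum_{i\in F'}f_i+\sum_{j\in C}\min_{i\in F'}c_{ij}$. In the
\textsc{Squared Metric} variant (SMFLP), the costs satisfy
$\sqrt{c_{ij}}\le\sqrt{c_{lj}}+\sqrt{c_{lk}}+\sqrt{c_{ik}}$ for all facilities
$i,l$ and cities $j,k$. By the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq-tri}
 c_{ij}\le 3\,(c_{lj}+c_{lk}+c_{ik}).
\end{equation}

For the metric variant, Guha and Khuller~\cite{GK} proved a lower bound of
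$1.463$ on the approximation factor. Byrka and Aardal~\cite{BA} and
Li~\cite{Li} reached the factors $1.5$ and $1.488$ by combining a greedy
algorithm with $CS(\gamma)$, a scaled version of the algorithm of Chudak and
Shmoys~\cite{CS}. The lower bound was matched only recently, by a different and
more involved rounding; see OpenAI~\cite{OAI} and Hajiaghayi, Mahdian, and
Mirrokni~\cite{HMM}.

For the SMFLP, the method of Jain and Vazirani~\cite{JV} yields the factor~$9$,
and Fernandes, Meira, Miyazawa, and Pedrosa~\cite{FMMP} found the exact
threshold. Let $\alpha\approx2.04011$ satisfy $\alpha=1+8e^{-\alpha}$. Their
Theorem~5 says that $CS(\alpha)$ is an $\alpha$-approximation, and that no
smaller factor is possible unless $\mathrm{P}=\mathrm{NP}$. This is the theorem
proved here. (The factor-revealing programs of~\cite{FMMP} concern three other
algorithms, with larger factors, and play no role in it.)

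Their analysis follows that of Byrka, Ghodsi, and Srinivasan~\cite{BGS}. A city
is served by a close facility, by a distant facility, or through a neighboring
cluster. The cost conditioned on each of these events is estimated with a lemma
on conditional expectations from~\cite{BA}. The third event also needs a lemma
of Li~\cite{Li}, which refines a case analysis from~\cite{BA}. The three
estimates are then balanced through an irregularity parameter.

We replace this scheme with the identity $X=\min\{X,r\}+(X-r)^+$, where $X$ is
the connection cost of a city, $r$ is the largest cost of a close facility, and
$t^+=\max\{t,0\}$. The point is that the scaled fractional solution can pay, in
expectation, for the excess over $r$ of \emph{all} the open distant facilities
at once. So we never need to know which of them is nearest, and the
conditioning and the irregularity parameter disappear. What we need from Li's
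lemma then follows by writing a sum of two numbers as the larger plus the
smaller.

The algorithm is the one analyzed in~\cite{FMMP}, and
inequality~\eqref{eq-li} below is a form of Li's lemma, given with a direct
proof. Estimating a connection cost through its distribution is a known idea
(see~\cite{Li,Svi} and, recently,~\cite{DKM}), and cutting costs at a threshold
is common in ordered optimization~\cite{CSw}. For the lower bound, we use the
reduction of Guha and Khuller~\cite{GK}, as adapted in~\cite{JMMSV,FMMP}, and
only shorten its calculation.

Section~\ref{sec-alg} analyzes $CS(\alpha)$, Section~\ref{sec-hard} proves the
matching lower bound, and Section~\ref{sec-end} has some final comments.
Appendix~\ref{sec-app}, which the main theorem does not need, recovers the
bi-factor guarantee of~\cite{FMMP} for every scaling factor.

\section{Analysis of the rounding algorithm}\label{sec-alg}

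The algorithm has a parameter $\gamma>1$ and rounds the linear program
\begin{equation}\label{eq-lp}
\begin{array}{lll}
 \min & \sum_{i\in F} f_iy_i+\sum_{j\in C}\sum_{i\in F}c_{ij}x_{ij}\\[2pt]
 \mbox{s.t.} & \sum_{i\in F}x_{ij}=1 & \forall\, j\in C\\[2pt]
 & 0\le x_{ij}\le y_i\le 1 & \forall\, i\in F,\ j\in C.
\end{array}
\end{equation}

\paragraph{Algorithm $CS(\gamma)$ $(C,F,c,f)$~\cite{CS,BA}}
\begin{enumerate}
\item Find an optimal solution $(x^*,y^*)$ of~\eqref{eq-lp}. Give facility $i$
 the \emph{mass} $y_i=\gamma y_i^*$, discard the facilities of mass zero, and
 write $y(S)=\sum_{i\in S}y_i$.
\item For each city $j$, list the facilities by nondecreasing $c_{ij}$. Let
 $C_j$ (the \emph{close} facilities) and $F_j$ be the initial segments of mass
 $1$ and $\gamma$. Where necessary, split a facility into identical copies
 that share its mass, so that these segments exist and every $y_i\le1$.
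\item Let $a_j=\sum_{i\in C_j}y_ic_{ij}$ and $r_j=\max_{i\in C_j}c_{ij}$. Scan
 the cities by nondecreasing $a_j+r_j$, and declare $C_j$ a \emph{cluster} if
 it is disjoint from all earlier clusters.
\item In each cluster, open exactly one facility, choosing $i$ with
 probability~$y_i$. Open each facility $i$ outside the clusters with
 probability~$y_i$. All these choices are independent. Connect each city to
 its cheapest open facility.
\end{enumerate}

Let $B$ range over the clusters and the singletons outside them. For every set
$S$ of facilities,
\begin{equation}\label{eq-miss}
 \Pr[\mbox{no facility of $S$ is open}]
 =\prod_B\bigl(1-y(S\cap B)\bigr)\le e^{-y(S)}.
\end{equation}

Fix a city $j$. Let $X$ be its connection cost, let
$C_j^*=\sum_i c_{ij}x^*_{ij}$, and write $a=a_j$ and $r=r_j$, so that $a\le r$.
Define the \emph{excess} of a facility $i$ and of a set $S$ by
\[
 g_i=(c_{ij}-r)^+\qquad\mbox{and}\qquad G(S)=\sum_{i\in S}y_ig_i .
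\]
The segment $F_j$ is a cheapest way for $j$ to select mass $\gamma$, and the
numbers $\gamma x^*_{ij}$ describe another way. Moreover, $F_j\setminus C_j$
has mass $\gamma-1$, and $c_{ij}=r+g_i$ on it, while $g_i=0$ on $C_j$. Hence
\begin{equation}\label{eq-budget}
 \gamma\,C_j^*\ \ge\ \sum_{i\in F_j}y_ic_{ij}
 \ =\ \gamma a+(\gamma-1)(r-a)+G(F_j).
\end{equation}
We will bound $\E[X]$ in terms of the same three quantities $a$, $r-a$, and
$G(F_j)$. We begin with the part of $X$ below $r$.

\begin{lemma}\label{lem-below}
$\E[\min\{X,r\}]\le a+(r-a)/e$.
\end{lemma}
\begin{proof}
Let $w(s)\in[0,1]$ be the mass of $\{i\in C_j: c_{ij}\le s\}$.
By~\eqref{eq-miss} and convexity,
$\Pr[X>s]\le e^{-w(s)}\le1-(1-1/e)\,w(s)$. Integrate over $0\le s\le r$, using
$\int_0^r w(s)\,ds=\sum_{i\in C_j}y_i(r-c_{ij})=r-a$.
\end{proof}

By Step~3, some cluster $K=C_k$ meets $C_j$ and has $a_k+r_k\le a+r$ (possibly
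$k=j$). Let $I=K\cap F_j$ and $m=y(I)\le1$. The next lemma bounds $G(K)$, which
is the expected excess of the facility opened in $K$.

\begin{lemma}\label{lem-cluster}
$e^m\,G(K)\le 5r+3a+(e+3)\,G(I)$.
\end{lemma}
\begin{proof}
As $e^m\le e$ and $e^m(1-m)\le1$, it suffices to show that
\begin{equation}\label{eq-li}
 G(K\setminus I)\le(1-m)\bigl(5r+3a+3G(I)\bigr),
\end{equation}
and we may assume $K\ne I$. Let $u=\min_{l\in I}(g_l+c_{lk})$, and let $v$ be
the average of $c_{ik}$ over $i\in K\setminus I$, weighted by mass.
Apply~\eqref{eq-tri} with a facility $l$ that attains $u$. Since
$c_{lj}\le r+g_l$, we get $g_i\le2r+3(u+c_{ik})$ for every $i$, and so
\[
 G(K\setminus I)\le(1-m)\bigl(2r+3(u+v)\bigr).
\]
We have $v\le r_k$, and also $u\le r_k$, because $g_l=0$ for $l\in K\cap C_j$.
Furthermore,
\[
 \min\{u,v\}\ \le\ mu+(1-m)v
 \ \le\ \sum_{l\in I}y_l(g_l+c_{lk})+\sum_{i\in K\setminus I}y_ic_{ik}
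 \ =\ G(I)+a_k .
\]
Thus $u+v\le r_k+a_k+G(I)\le r+a+G(I)$, which gives~\eqref{eq-li}.
\end{proof}

\begin{theorem}\label{thm-alg}
On any instance of the SMFLP, Algorithm $CS(\alpha)$ has expected opening cost
at most $\alpha\sum_if_iy_i^*$, and each city $j$ has expected connection cost
at most $\alpha\,C_j^*$. In particular, $CS(\alpha)$ is an
$\alpha$-approximation.
\end{theorem}
\begin{proof}
Each copy of a facility opens with probability equal to its mass, which gives
the first claim. The increasing function $t-1-8e^{-t}$ is negative at $t=2$,
as $e^2<8$. So $\alpha>2$, and $e+3<e^2<e^\alpha=8/(\alpha-1)<8<3e$. With
$p=e^{-\alpha}$, this reads
\begin{equation}\label{eq-num}
 (e+3)\,p<1\qquad\mbox{and}\qquad 1/e<3p.
\end{equation}

Let $Z$ be the facility opened in $K$, and let $N$ be the event that no
facility of $F_j\setminus K$ is open. City $j$ may use any open facility of
$F_j\setminus K$, and it may use $Z$ if there is none. So, in every outcome,
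\[
 (X-r)^+\ \le\ \sum_{i\in F_j\setminus K,\ i\ \mathrm{open}}g_i
 \ +\ \mathbf{1}_N\,g_Z .
\]
The event $N$ involves only facilities outside $K$, so it is independent
of~$Z$. By~\eqref{eq-miss}, $\Pr[N]\le e^{m-\alpha}=pe^m$. Taking expectations,
\begin{equation}\label{eq-above}
 \E[(X-r)^+]\ \le\ G(F_j\setminus K)+p\,e^m\,G(K).
\end{equation}
By Lemma~\ref{lem-cluster} and~\eqref{eq-num}, the right side is at most
$G(F_j)+p\,(5r+3a)$. Adding Lemma~\ref{lem-below}, we obtain
\[
 \E[X]\ \le\ (1+8p)\,a+(5p+1/e)(r-a)+G(F_j).
\]
Here $1+8p=\alpha$ and $5p+1/e<8p=\alpha-1$. By~\eqref{eq-budget},
$\E[X]\le\alpha\,C_j^*$.
\end{proof}

\section{The matching inapproximability bound}\label{sec-hard}

A \emph{$(\gamma_f,\gamma_c)$-approximation} is a polynomial-time algorithm
whose output costs at most $\gamma_f$ times the opening cost plus $\gamma_c$
times the connection cost of any feasible solution. We use one external result,
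proved by Dinur and Steurer~\cite[Corollary~1.5]{DS} with a reduction of
Moshkovitz~\cite{Mos}: \emph{for every fixed $\varepsilon>0$, it is NP-hard to
approximate Set Cover within $(1-\varepsilon)\ln M$, where $M$ is the size of
the instance.} As noted in~\cite{HMM} for the metric case, this result lets the
reduction of~\cite{GK} work under the assumption $\mathrm{P}\ne\mathrm{NP}$.

\begin{theorem}\label{thm-hard}
Suppose $\mathrm{P}\ne\mathrm{NP}$. For positive constants with
$\gamma_c<1+8e^{-\gamma_f}$, the SMFLP has no
$(\gamma_f,\gamma_c)$-approximation. In particular, it has no
$\alpha'$-approximation with $\alpha'<\alpha$.
\end{theorem}
\begin{proof}
The second claim is the case $\gamma_f=\gamma_c=\alpha'$ of the first. Suppose
that $A$ is a $(\gamma_f,\gamma_c)$-approximation. Increasing $\gamma_f$
slightly, we may assume that $\lambda=8e^{-\gamma_f}$ is rational. Write
$\gamma_c=1+(1-\delta)\lambda$ with $\delta>0$, and let $L=\gamma_f+1$.

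Take a Set Cover instance with $n$ elements and optimum $k$. We may assume that
$k$ is known, by trying all values up to $n$ and allowing each at most $n$ of
the following rounds. While $t>0$ elements are uncovered, take them as cities,
and take the sets as facilities with opening cost $\lambda t/k$. Let $c_{ij}=1$
if set $i$ contains element $j$, and $c_{ij}=9$ otherwise. This is a squared
metric, as $\sqrt9\le1+1+1$. Run $A$, and add the sets that it opens to the
cover.

Suppose that a round adds $\beta k$ sets and leaves $\mu t$ elements uncovered.
Its solution costs $(\lambda\beta+1+8\mu)\,t$, while an optimal cover has
opening cost $\lambda t$ and connection cost $t$. Thus
$\lambda\beta+1+8\mu\le\gamma_f\lambda+\gamma_c$, that is,
\[
 \beta+e^{\gamma_f}\mu\ \le\ L-\delta .
\]
In particular, $\beta\le L$. If $\mu>0$, then
$e^{\gamma_f}\mu=e^{\gamma_f+\ln\mu}\ge L+\ln\mu$, and so
\[
 \ln(1/\mu)\ \ge\ \beta+\delta\ \ge\ (1+\delta/L)\,\beta .
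\]
Hence $\mu<1$ in every round, and there are at most $n$ rounds. Over all rounds
but the last, the product of the values $\mu$ is at least $1/n$. The cover
therefore has at most
\[
 \Bigl(\frac{\ln n}{1+\delta/L}+L\Bigr)\,k
\]
sets. For some fixed $\varepsilon>0$ and all large $n$, this is at most
$(1-\varepsilon)\,k\ln n$. Instances with bounded $n$ can be solved exactly,
and $n\le M$, so $\mathrm{P}=\mathrm{NP}$.
\end{proof}

\section{Concluding remarks}\label{sec-end}

Theorems~\ref{thm-alg} and~\ref{thm-hard} give Theorems~5 and~8
of~\cite{FMMP}. As there, the guarantee of $CS(\alpha)$ is stated in
expectation and $\alpha$ is treated as an exact number. The product
in~\eqref{eq-miss} makes the expected cost computable, so the rounding can be
derandomized as in~\cite{CS}.

The proof also shows why this algorithm is optimal for squared metrics, while
the same argument fails for metrics. The coefficient of $r-a$ fits
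within~\eqref{eq-budget} because $3e^{-\alpha}\ge1/e$, where $3$ is the constant
in~\eqref{eq-tri}. For metrics that constant is $1$, and one would need
$e^{-1.463}\ge1/e$.

\begin{thebibliography}{99}

\bibitem{BA} J.~Byrka and K.~Aardal. An optimal bifactor approximation
algorithm for the metric uncapacitated facility location problem.
\emph{SIAM J. Comput.}, 39(6):2212--2231, 2010.

\bibitem{BGS} J.~Byrka, M.~Ghodsi, and A.~Srinivasan. LP-rounding algorithms
for facility-location problems. arXiv:1007.3611, 2010.

\bibitem{CSw} D.~Chakrabarty and C.~Swamy. Approximation algorithms for minimum
norm and ordered optimization problems. In \emph{Proc. STOC}, 2019.

\bibitem{CS} F.A. Chudak and D.B. Shmoys. Improved approximation algorithms for
the uncapacitated facility location problem. \emph{SIAM J. Comput.},
33(1):1--25, 2003.

\bibitem{DKM} R.~Dabas, S.~Khuller, and M.~Maiti. Individually fair facility
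location. arXiv:2611.16138, 2026.

\bibitem{DS} I.~Dinur and D.~Steurer. Analytical approach to parallel
repetition. In \emph{Proc. STOC}, 2014. Numbering as in arXiv:1305.1979.

\bibitem{FMMP} C.G. Fernandes, L.A.A. Meira, F.K. Miyazawa, and L.L.C. Pedrosa.
A systematic approach to bound factor-revealing LPs and its application to the
metric and squared metric facility location problems. arXiv:1111.1672, version
of August 2013.

\bibitem{GK} S.~Guha and S.~Khuller. Greedy strikes back: Improved facility
location algorithms. \emph{J. Algorithms}, 31(1):228--248, 1999.

\bibitem{HMM} M.~Hajiaghayi, M.~Mahdian, and V.~Mirrokni. Metric facility
location at the approximation threshold. arXiv:2611.35229, 2026.

\bibitem{JMMSV} K.~Jain, M.~Mahdian, E.~Markakis, A.~Saberi, and V.V. Vazirani.
Greedy facility location algorithms analyzed using dual fitting with
factor-revealing LP. \emph{J. ACM}, 50(6):795--824, 2003.

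\bibitem{JV} K.~Jain and V.V. Vazirani. Approximation algorithms for metric
facility location and $k$-median problems using the primal-dual schema and
Lagrangian relaxation. \emph{J. ACM}, 48(2):274--296, 2001.

\bibitem{Li} S.~Li. A 1.488 approximation algorithm for the uncapacitated
facility location problem. \emph{Inform. and Comput.}, 222:45--58, 2013.

\bibitem{Mos} D.~Moshkovitz. The projection games conjecture and the
NP-hardness of $\ln n$-approximating Set-Cover. \emph{Theory Comput.},
11(7):221--235, 2015.

\bibitem{OAI} OpenAI. The approximation threshold for metric $k$-median.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{Svi} M.~Sviridenko. An improved approximation algorithm for the metric
uncapacitated facility location problem. In \emph{Proc. IPCO}, 2002.

\end{thebibliography}

\appendix

\section{Other scaling factors}\label{sec-app}

A sharper form of~\eqref{eq-above} gives the bi-factor guarantee
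in~\cite[Theorem~4]{FMMP}.

\begin{theorem}
For $\gamma>1$, Algorithm $CS(\gamma)$ has expected opening cost at most
$\gamma\sum_if_iy_i^*$, and each city $j$ has expected connection cost at most
\[
 \max\Bigl\{1+8e^{-\gamma},\ \frac{5e^{-\gamma}+e^{-1}}{1-1/\gamma}\Bigr\}\,C_j^* .
\]
\end{theorem}
\begin{proof}
The opening cost is bounded as before. Keep the notation of
Section~\ref{sec-alg}, now with $p=e^{-\gamma}$, and let
\[
 h=y(K\setminus C_j)=y(C_j\setminus K),\qquad
 W=y\bigl(F_j\setminus(C_j\cup K)\bigr)=\gamma-m-h\ge\gamma-2 .
\]
For $s\ge0$, let $q$ and $z$ be the masses of the facilities with $g_i>s$ in
$K$ and in $F_j\setminus K$, respectively. Then $q\le h$ and $z\le W$. If
$X>r+s$, then $g_Z>s$, and no facility of $F_j\setminus K$ with $g_i\le s$ is
open. By independence and~\eqref{eq-miss},
\[
 \Pr[X>r+s]\ \le\ q\,e^{m-\gamma+z}\ =\ pe^mq+qe^{-h}\cdot e^{-W}(e^z-1).
\]
The last term is at most $z/\gamma$. Indeed, $qe^{-h}\le he^{-h}\le1/2$ and,
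when $z>0$,
\[
 e^{-W}(e^z-1)\ \le\ z\,\frac{1-e^{-W}}{W}\ \le\ \frac{2z}{W+2}
 \ \le\ \frac{2z}{\gamma},
\]
where the first step is convexity and the second is a rearrangement of
$\tanh(W/2)\le W/2$. Integrating over $s\ge0$, we get
$\E[(X-r)^+]\le p\,e^m\,G(K)+G(F_j\setminus K)/\gamma$.

By convexity, $e^\gamma+8\ge e^2(\gamma-1)+8>e^2\gamma>(e+3)\gamma$. So both
$(e+3)p$ and $1/\gamma$ are at most $(1+8p)/\gamma$, and
Lemmas~\ref{lem-below} and~\ref{lem-cluster} give
\[
 \E[X]\ \le\ (1+8p)\,a+(5p+1/e)(r-a)+\frac{1+8p}{\gamma}\,G(F_j).
\]
The claim follows by comparing this with~\eqref{eq-budget} term by term.
\end{proof}

\end{document}
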